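\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.3cm]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{Optimal homotopies and exact counts for bottlenecks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Numerical algebraic geometry, bottlenecks, conormal varieties, reach}
\subjclass[2020]{14Q20, 14C17, 65H14}

\begin{abstract}
We construct a numerical homotopy that finds all isolated bottlenecks
between two arbitrary varieties $X,Y\subsetneq\CC^n$. Nothing is assumed
about their singularities or their position at infinity. The homotopy has
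$\sum_{i+j<n}b_i(X)b_j(Y)$ paths, where the $b_i$ are the bidegrees of the
conormal variety. In general affine position this is exactly the number of
bottlenecks, also when the varieties intersect. We also find the exact
number of bottlenecks of any pair, including $X=Y$, after a general
projective change of coordinates. For a smooth variety this gives a closed
formula for the bottleneck degree in every dimension.
\end{abstract}

\maketitle

\section{Introduction}
Let $n\ge2$ and let $X,Y\subsetneq\CC^n$ be irreducible varieties, possibly
singular and possibly equal. Write $u\cdot v=\sum u_iv_i$. A
\emph{bottleneck} is an ordered pair $(x,y)\in X_\reg\times Y_\reg$ with
\[
x\ne y,\qquad (x-y)\perp T_xX,\qquad (x-y)\perp T_yY.
\]
It is a critical point of $(x-y)\cdot(x-y)$. The multiplicity of an isolated
bottleneck is its Milnor number, and it is \emph{simple} if this is one. Let
$B(X,Y)$ be the number of isolated bottlenecks, counted with multiplicity.

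Eklund \cite[Theorem 4.2]{E} computes the isolated bottlenecks by a homotopy
with $\epsilon(X)\epsilon(Y)$ paths, where $\epsilon$ is the Euclidean
distance degree \cite{DHOST}. He assumes that $X$ and $Y$ are smooth, that
$\epsilon(X)\epsilon(Y)\neq0$, and that their sections at infinity are smooth
and transversal to the isotropic quadric. Without these assumptions his
homotopy can miss bottlenecks. With them, it still spends paths on $X\cap Y$.

We address both points by starting from different data. Let $b_i(X)$ be the
number of pairs consisting of a point of $X_\reg$ and a normal direction
there, subject to $i$ general linear conditions on the point and $n-1-i$ on
the direction. Our start points combine such pairs for $X$ and $Y$, and
their number is
\[
N(X,Y)=\sum_{i+j<n}b_i(X)\,b_j(Y).
\]
Under Eklund's assumptions $\epsilon(X)\epsilon(Y)$ is the same sum taken
over all $i$ and $j$.

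Section~\ref{sec:methods} collects the general tools. In
Theorem~\ref{thm:count} we prove that $B(X,Y)\le N(X,Y)$ for all $X$ and
$Y$, with equality once each is moved by a general affine map. Under a
condition weaker than Eklund's, a general rigid motion of $Y$ is enough. The
homotopy is set up in Section~\ref{sec:homotopy}, and
Theorem~\ref{thm:paths} shows that it always reaches every isolated
bottleneck.

When $X=Y$ the two varieties cannot be moved independently.
Theorem~\ref{thm:pair} therefore determines, for an arbitrary pair, the
maximum of $B(gX,gY)$ over all projective transformations $g$. If $X=Y$ has
smooth closure $\bar X\subset\PP^n$ of dimension $m$, with hyperplane class
$h$ and polar classes $p_r$, then by Theorem~\ref{thm:closed} this maximum is
\begin{equation}\label{eq:closed}
\Big(\sum_{r=0}^m\deg p_r\Big)^2-(-1)^m\int_{\bar X}
\frac{p(1+h)\,p(2+h)}{p(-1-h)},\qquad p(u)=\sum_{r=0}^mp_ru^{m-r}.
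\end{equation}
Sections~\ref{sec:examples} and~\ref{sec:efficiency} contain examples and a
comparison of path counts.

\subsection{Applications to real geometry}
The distance between two disjoint compact real algebraic manifolds is
attained at a bottleneck. The narrowest bottleneck of a single manifold is
one of the two quantities that determine its reach \cite{reach}. In these
problems the metric is prescribed, and basic shapes violate the assumptions
of \cite{E}. Circles and spheres are not transversal to the isotropic
quadric, and a torus of revolution has a singular complexification.
Example~\ref{ex:circles} shows that real solutions can be lost as a result.
Theorem~\ref{thm:paths} applies to such varieties in their given metric.

\subsection{Related work and future developments}
The closest enumerative result is that of Di Rocco, Eklund and Weinstein
\cite{DEW}. For a single smooth variety in general position they apply the
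double point formula to the map of normal lines. This gives an algorithm for
the bottleneck degree, and explicit formulas up to dimension three. Their
degree counts bottlenecks under a further regularity assumption. Finiteness
of the set of bottlenecks is known for general complete intersections
\cite{DEG,DEEGH}, and the count for plane curves is classical, see
\cite{PRS}. Theorem~\ref{thm:pair} takes the use of normal lines from
\cite{DEW}. It allows pairs and arbitrary singularities, and the regularity
is proved rather than assumed.

The $b_i$ are the linear optimization bidegrees of Maxim, Rodriguez, Wang
and Wu \cite{MRWW}, and our start data are multiprojective witness sets
\cite{HR}. The homotopy uses a $\CC^*$-action as in \cite{DRESW}, with
separate rescalings for different groups of paths as in \cite{HS}.
Lemma~\ref{lemma:linear} is an instance of the multidegree computation in
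\cite{Li}, and Lemma~\ref{lemma:forms} is a form of the specialization
principle for conormal varieties \cite{Sab}.

For $X=Y$ we obtain the exact count and homotopies that miss no isolated
bottleneck. We do not obtain a start system with exactly that many
solutions, short of solving one general instance first.
Example~\ref{ex:quartics} indicates the difficulty.

\section{Numerical homotopies for isolated roots}\label{sec:methods}
We use three standard facts throughout.

The first is \emph{persistence}. Suppose that a square holomorphic system on
a manifold has an isolated zero of multiplicity $\mu$. Then in any small
ball around it, all sufficiently close systems have finitely many zeros, of
total multiplicity $\mu$.

The second is \emph{Kleiman's theorem} \cite{K}. In a homogeneous space of a
connected complex algebraic group, a general translate of one subvariety
meets another in the expected dimension, and transversely where both are
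smooth. If the expected dimension is negative they are disjoint.

The third is that, by generic smoothness, a dominant morphism to a smooth
variety has a holomorphic section over some non-empty connected open set in
the Euclidean topology. We call this a \emph{local section}.

The following is a version of parameter continuation \cite[Chapter 7]{SW}.

\begin{lemma}\label{lemma:cont}
Consider a square system on a smooth variety, depending algebraically on $t$
in a Zariski open set $U\subseteq\CC$. Suppose that for each $t$ the
isolated zeros have total multiplicity at most $N$, and that for some $t$
there are $N$ non-singular zeros. Then the set $T\subset U$ where there are
fewer than $N$ non-singular zeros is finite, and the isolated zeros form an
$N$-sheeted covering of $U\setminus T$. If a path in $U\setminus T$ tends to
$t_1\in U$, then each isolated zero at $t_1$ of multiplicity $\mu$ is the
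limit of exactly $\mu$ of its lifts.
\end{lemma}
\begin{proof}
The set $U\setminus T$ is constructible, non-empty and open in the Euclidean
topology, so $T$ is finite. Over $U\setminus T$ the bound leaves no room for
other isolated zeros. The implicit function theorem gives the covering, and
persistence gives the last claim.
\end{proof}

\section{Conormal varieties and bottlenecks}\label{sec:count}
Write points of $\CC^{n+1}$ as $\hat x=(x_0,x)$, so that the hyperplane at
infinity is $H_\infty=\{x_0=0\}$. Consider the $(n+1)$-dimensional manifold
\[
M_X=\{(\alpha(1,x),\xi)\in\CC^{n+1}\times\CC^n:\ \alpha\ne0,\ x\in X_\reg,\
0\ne\xi\perp T_xX\}.
\]
Let $C_X^\circ$ be its image in $\PP^n\times\PP^{n-1}$, and let $C_X$ be the
closure of $C_X^\circ$. Then $\dim C_X=n-1$ and, by Kleiman's theorem,
\[
[C_X]=\sum_{i=0}^{n-1}b_i(X)\,[\PP^i\times\PP^{n-1-i}].
\]
The numbers $b_i(X)$ are invariant under affine maps. Let
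\[
L=\{(\hat x,\xi,\hat y,\eta):\ \hat x-\hat y=(0,\xi),\ \xi=\eta\}
\subset(\CC^{n+1}\times\CC^n)^2.
\]
This linear space has dimension $2n+1$, so $\PP(L)$ and $\PP(M_X\times M_Y)$
have complementary dimensions in $\PP^{4n+1}$. Setting $x_0=y_0=1$
identifies their intersection with the critical scheme of $(x-y)\cdot(x-y)$
on $X_\reg\times Y_\reg\setminus\{x=y\}$.

\begin{lemma}\label{lemma:linear}
Let $0\le i,j<n$. Let $L_1,L_3\subset\CC^{n+1}$ be general subspaces of
dimensions $i+1$ and $j+1$, and let $L_2,L_4\subseteq\CC^n$ be general
subspaces of codimensions $i$ and $j$. If $i+j\ge n$, then $\xi=0$ on
$L\cap(L_1\times L_2\times L_3\times L_4)$. If $i+j<n$, this intersection is
spanned by one vector, which has $x_0=y_0=1$ and $\xi\ne0$.
\end{lemma}
\begin{proof}
We have $\xi\in L_2\cap L_4$, which is zero if $i+j\ge n$. Let $i+j<n$. The
affine planes $A=L_1\cap\{x_0=1\}$ and $A'=L_3\cap\{y_0=1\}$ are disjoint,
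and $\CC^n$ is the direct sum of their direction spaces and $L_2\cap L_4$.
So there is exactly one solution with $x_0=1$, it has $\xi=x-y\ne0$, and the
only solution with $x_0=0$ is zero.
\end{proof}

Let $W^\circ=\{(x,[x-y],y,[x-y]):x,y\in\CC^n,\ x\ne y\}$, and let $W$ be its
closure in $(\PP^n\times\PP^{n-1})^2$. By Kleiman's theorem a general product
of linear spaces of complementary dimension meets $W$ transversely, and only
in $W^\circ$. Lemma~\ref{lemma:linear} therefore gives
\begin{equation}\label{eq:class}
[W]\cdot[C_X\times C_Y]=N(X,Y).
\end{equation}

\begin{lemma}\label{lemma:bound}
For every $\tau\in(\mathrm{GL}_{n+1}\times\mathrm{GL}_n)^2$, the isolated
points of $\PP(\tau L)\cap\PP(M_X\times M_Y)$ have total multiplicity at most
$N(X,Y)$.
\end{lemma}
\begin{proof}
The part of $\PP(L)$ where all four vectors are non-zero maps to $W$. Its
subset $x_0\ne0$ maps isomorphically onto $W^\circ$, and the rest has
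dimension less than $2n$. By Kleiman's theorem and \eqref{eq:class}, the
intersection consists of exactly $N(X,Y)$ reduced points when $\tau$ is
general. Persistence gives the bound for all $\tau$.
\end{proof}

To prove sharpness we must control $C_X$ at infinity. We say that a
polynomial $1$-form \emph{vanishes on} an algebraic set if it pulls back to
zero under every holomorphic map from a manifold into that set.

\begin{lemma}\label{lemma:forms}
Let $Z\subseteq\CC^r$ be an irreducible variety, $Z^\circ$ a dense smooth
open subset, and $\omega$ a polynomial $1$-form.
\begin{enumerate}
\item If $\omega|_{Z^\circ}=0$, then $\omega$ vanishes on $Z$.
\item If $t$ is a non-constant polynomial function on $Z$ and
$(\omega\wedge dt)|_{Z^\circ}=0$, then $\omega$ vanishes on $Z\cap\{t=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho:\tilde Z\to Z$ be a resolution of singularities. In (1) we have
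$\rho^*\omega=0$. Every irreducible subvariety $S\subseteq Z$ is the image of
a subvariety of $\tilde Z$. By generic smoothness, $\omega$ restricts to zero
on a dense open subset of $S$. Given a holomorphic map from a connected
manifold, apply this to the Zariski closure of its image.

In (2), let $E$ be a component of the divisor $\{t\circ\rho=0\}$. Near a
general point of $E$ we have $t\circ\rho=u^l$, where $u$ is a local
coordinate defining $E$. Hence $\rho^*\omega\wedge du=0$, and $\rho^*\omega$
restricts to zero on $E$ there. Every component of $Z\cap\{t=0\}$ is the
image of some $E$. Now use generic smoothness and (1).
\end{proof}

On $M_X$ we have $\xi\cdot d(x/x_0)=0$, and hence $(\xi\cdot dx)\wedge
dx_0=0$. It follows that
\begin{equation}\label{eq:contact}
\xi\cdot dx\ \text{ vanishes on }\ \overline{M}_X\cap\{x_0=c\}\quad
\text{for }c=0,1.
\end{equation}
For $c=0$ we may scale $x$, and this shows that $\xi\cdot x=0$ at the points
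of $C_X$ at infinity. Consider the condition
\begin{equation}\label{eq:star}
C_X\text{ contains no point of the form }([0:\xi],[\xi]).
\end{equation}
It follows from the assumptions of \cite{E}. Indeed, if the scheme $\bar
X\cap H_\infty$ is smooth, such a point would be a point of tangency with the
isotropic quadric. A \emph{rigid motion} is an element of
$\mathrm{SO}_n(\CC)\ltimes\CC^n$. The real rigid motions are Zariski dense in
this group.

\begin{thm}\label{thm:count}
Let $X,Y\subsetneq\CC^n$ be any irreducible varieties.
\begin{enumerate}
\item $B(X,Y)\le N(X,Y)$.
\item If $X$ and $Y$ satisfy \eqref{eq:star} and $g$ is a general rigid
motion, then $(X,gY)$ has exactly $N(X,Y)$ bottlenecks, all simple.
\item If $g_1,g_2$ are general affine maps, then $(g_1X,g_2Y)$ has exactly
$N(X,Y)$ bottlenecks, all simple.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is Lemma~\ref{lemma:bound} with $\tau=1$.

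For (2), we claim that every point of $W\cap(C_X\times C_{gY})$ lies over two
finite points with non-zero squared distance. Write $g(y)=Ry+a$, and consider
an intersection point given by $(\hat x,\xi)\in\overline M_X$ and $(\hat
y,\eta)\in\overline M_Y$. The vectors $\hat x$, $g\hat y$ and $(0,\xi)$ are
dependent, and by \eqref{eq:star} neither of the first two is a multiple of
the third. After scaling we therefore have $x_0=y_0=c\in\{0,1\}$ and
\begin{equation}\label{eq:relation}
x-Ry-ca=\lambda\xi,\qquad \xi=R\eta.
\end{equation}
If the point violates the claim, then $\lambda\,\xi\cdot\xi=0$. This is clear
for $c=1$, and for $c=0$ it follows from $\xi\cdot x=\eta\cdot y=0$.

Suppose that such points exist for general $g$. Then for one value of $c$ a
local section makes $x,\xi,y,\eta,\lambda$ holomorphic functions of $g$.
Either $\lambda$ or $\xi\cdot\xi$ is identically zero, so $\xi\cdot
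d(\lambda\xi)=0$. Differentiate the first equation of \eqref{eq:relation} and
take the product with $\xi$. By \eqref{eq:contact}, $\xi\cdot dx=0$ and
$\xi\cdot R\,dy=\eta\cdot dy=0$. Hence
\[
\xi\cdot\big((dR)y+c\,da\big)=0.
\]
If $c=1$, varying $a$ gives $\xi=0$, which is impossible. If $c=0$, then
$\xi\cdot\Omega Ry=0$ for every skew-symmetric matrix $\Omega$. Thus $Ry$ is
proportional to $\xi$ and $y$ is proportional to $\eta$, contrary to
\eqref{eq:star}. This proves the claim.

The intersection thus lies in $W^\circ\cap(O\times O)$, where
$O=\{(x,[\xi]):x\in\CC^n,\ \xi\cdot\xi\ne0\}$. Rigid motions act transitively
on $O$. By Kleiman's theorem, for general rigid motions $g_1,g_2$ the
intersection of $W^\circ$ with $C_{g_1X}\times C_{g_2Y}$ in $O\times O$ is
transversal and lies in $C^\circ_{g_1X}\times C^\circ_{g_2Y}$. Since $W$ is
invariant under simultaneous rigid motions, we may take $g_1=1$. Now (2)
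follows from \eqref{eq:class}.

For (3) it suffices to show that a general linear image of $X$ satisfies
\eqref{eq:star}. The part of $C_X$ at infinity has dimension at most $n-2$.
It lies in the flag variety $\{\xi\cdot x=0\}$, which has dimension $2n-3$ and
is homogeneous under $\mathrm{GL}_n$. The points forbidden by \eqref{eq:star}
form a subset of dimension $n-2$ in the flag variety. By Kleiman's theorem a
general translate avoids them.
\end{proof}

\subsection{Varieties in special relative position}
Put $V=\CC^{n+1}$. Let $\Lambda_X\subset\PP(V)\times\PP(V^*)$ be the
projective conormal variety of $\bar X$, the closure of the set of smooth
points with their tangent hyperplanes. Let $h,k$ be the two hyperplane
classes. The polar degrees are $\delta_i(X)=\int_{\Lambda_X}h^ik^{n-1-i}$.
Embed the scheme $D=\Lambda_X\cap\Lambda_Y$ diagonally in
$\Lambda_X\times\Lambda_Y$, and use its Segre class to define
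\begin{equation}\label{eq:beta}
\beta(X,Y)=\sum_{i+j<n}\delta_i(X)\delta_j(Y)
-\int\frac{(1+h)^{n+1}(1+k)^n}{1+h-k}\cap s(D,\Lambda_X\times\Lambda_Y).
\end{equation}
This is a projective invariant of the pair $(\bar X,\bar Y)$. For
$g\in\mathrm{PGL}_{n+1}$ we write $gX=g\bar X\cap\CC^n$.

\begin{thm}\label{thm:pair}
Let $X,Y\subsetneq\CC^n$ be any irreducible varieties, possibly equal.
\begin{enumerate}
\item $B(X,Y)\le\beta(X,Y)$.
\item For general $g\in\mathrm{PGL}_{n+1}$, the pair $(gX,gY)$ has exactly
$\beta(X,Y)$ bottlenecks, all simple.
\item If $\bar X$ is smooth and transversal to $H_\infty$, then for general
$g\in\mathrm{GL}_n$ the pair $(gX,gX)$ has finitely many bottlenecks, and
$B(gX,gX)=\beta(X,X)$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from (2) by persistence, taking $g$ close to the identity.
For the other parts we fix $\bar X$ and $\bar Y$, and vary the hyperplane at
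infinity and the scalar product instead. In this proof $x,y,v$ are vectors in
$V$, and $H,H',w,e$ are vectors in $V^*$.

\smallskip
\emph{Step 1: limits of secants.}
Let $\hat\Lambda_X$ be the set of pairs of non-zero vectors over $\Lambda_X$.
By Lemma~\ref{lemma:forms}, both $H(x)$ and $H(dx)$ vanish on it. Consider
the irreducible variety
\[
\{(x,H,v,w,t):\ t\ne0,\ (x,H)\in\hat\Lambda_X,\
(x+tv,H+tw)\in\hat\Lambda_Y\}.
\]
Let $K$ be the part of its closure where $t=0$ and $x,H\ne0$. For $t\neq0$,
subtracting $H(dx)=0$ from $(H+tw)(d(x+tv))=0$ gives
$\big(w(dx)+H(dv)+t\,w(dv)\big)\wedge dt=0$. By Lemma~\ref{lemma:forms},
\begin{equation}\label{eq:K}
w(dx)+H(dv)\ \text{ vanishes on }K.
\end{equation}
The set $K$ is stable under scaling $(v,w)$, scaling $(x,v)$, adding a
multiple of $x$ to $v$, and adding a multiple of $H$ to $w$. Applying
\eqref{eq:K} to the two scalings gives $H(v)=w(x)=0$ on $K$.

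\smallskip
\emph{Step 2: the hyperplane at infinity.}
Call $e\ne0$ \emph{admissible} if there are no $x,H$ such that
\begin{enumerate}
\item[(i)] $(x,e)\in\hat\Lambda_X\cup\hat\Lambda_Y$, or
\item[(ii)] $(x,H)\in\hat\Lambda_X$ and $(x,H+e)\in\hat\Lambda_Y$, or
\item[(iii)] $(x,H,0,e)\in K$.
\end{enumerate}
A general $e$ is admissible. Otherwise a local section gives a holomorphic
function $x(e)\ne0$, and in each of the three cases $e(x)=0$ and $e(dx)=0$.
Then $(de)(x)=0$, so $x=0$.

In the situation of (3), the form $x_0$ is admissible. Here $\hat\Lambda_X$
is an open subset of a vector bundle and $K$ is its tangent bundle. So (ii)
and (iii) each imply (i), which transversality excludes.

\smallskip
\emph{Step 3: the scalar product.}
Fix an admissible $e$ and choose coordinates with $e=x_0$. Let $q$ be a
general symmetric $n\times n$ matrix, and give $\CC^n$ the scalar product with
matrix $q^{-1}$. View $q$ as a symmetric map $V^*\to V$ with kernel $\CC e$
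and image $\ker e$. Then $qH$ is the normal direction of the hyperplane $H$.

Suppose that a locally closed algebraic set $Z$, independent of $q$, has
regular maps $z:Z\to\ker e$ and $H:Z\to V^*\setminus\CC e$ such that $H(z)$
and $H(dz)$ vanish on $Z$. We claim that
\begin{equation}\label{eq:avoid}
\text{no point of $Z$ satisfies $z=\lambda\,qH$ with $\lambda\ne0$.}
\end{equation}
Otherwise take a local section over the space of symmetric matrices. Then
$H(qH)=0$, and differentiation gives $H((dq)H)+2H(q\,dH)=0$. The equation
$H(dz)=0$ gives $H((dq)H)+H(q\,dH)=0$. So $H((dq)H)=0$ for every symmetric
variation $dq$. This forces $H\in\CC e$, a contradiction.

We apply \eqref{eq:avoid} to the following sets. In each of them
$H\notin\CC e$, since (i) is excluded.
\begin{enumerate}
\item[(a)] $(x,H)\in\hat\Lambda_X\cup\hat\Lambda_Y$ with $e(x)=0$, and $z=x$.
\item[(b)] $(x,H,y,H')\in\hat\Lambda_X\times\hat\Lambda_Y$ with
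$e(x)=e(y)=0$ and $H'-H\in\CC e$, and $z=y-x$.
\item[(c)] $(x,H,y,H)\in\hat\Lambda_X\times\hat\Lambda_Y$ with
$e(x)=e(y)=1$, and $z=y-x$.
\item[(d)] $(x,H,v,w)\in K$ with $e(x)\in\{0,1\}$, $e(v)=0$ and $w\in\CC e$,
and $z=v$.
\end{enumerate}
The hypotheses are immediate for (a) and (c). For (b), note that $H$ and $H'$
agree on $\ker e$. For (d), $e(x)$ is locally constant, so $w(dx)=0$ and
\eqref{eq:K} applies.

\smallskip
\emph{Step 4: normal lines.}
Let $\Phi$ be the bundle of lines in $V/\OO(-1)$ over $\PP(\ker e)$. It is
smooth and projective of dimension $2n-2$, and it parameterizes points at
infinity together with a line through them. By (a), the map
\[
\nu(x,H)=\big([qH],\,[x \bmod qH]\big)\in\Phi
\]
is defined on a neighborhood of $\Lambda_X\cup\Lambda_Y$. We have
$\nu(x,H)=\nu(y,H')$ exactly when, after scaling,
\begin{equation}\label{eq:fiber}
y=x+\lambda\,qH,\qquad H'=H+ce
\end{equation}
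for some $\lambda,c\in\CC$. Likewise the kernel of $d\nu$ consists of the
tangent vectors represented by $(\lambda\,qH,ce)$. Let
$S\subseteq\Lambda_X\times\Lambda_Y$ be the inverse image scheme of the
diagonal of $\Phi\times\Phi$. It contains $D$.

Let $\pi$ be the blow-up of $\Lambda_X\times\Lambda_Y$ along $D$, with
exceptional divisor $E$. A point of $E$ is a limit of secant directions. It
is therefore represented by an element $(x,H,v,w)\in K$ for which $(v,w)$
gives a non-zero tangent vector to $\PP(V)\times\PP(V^*)$. Suppose that
$d\nu$ kills this vector. By the symmetries of $K$ we may assume that
$e(x)\in\{0,1\}$ and $(v,w)=(\lambda\,qH,ce)\ne0$. Then (d) gives
$\lambda=0$, and we are in the excluded case (iii). Hence $d\nu(v,w)\ne0$.

The ideal of $\pi^{-1}S$ is generated by the differences of local coordinates
of $\Phi$ at the two image points. Divided by a local equation of $E$, these
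take the value $d\nu(v,w)$, up to a non-zero factor. Thus $\pi^{-1}S=E$ as
schemes near $E$. It follows that $S$ is a disjoint union of closed
subschemes $S_0$ and $S_1$, where $S_0$ has the same support as $D$. By the
birational invariance of Segre classes \cite[Proposition 4.2]{F}, $S_0$ and
$D$ have the same Segre class.

At a point of $S_1$ we have $\lambda\ne0$ in \eqref{eq:fiber}, since (ii) is
excluded. By (b), $x$ and $y$ are then distinct finite points, and they
determine $[H]$ and $[H']$. So the projective scheme $S_1$ maps injectively
to $\CC^n\times\CC^n$, and it is therefore finite. Its part over
$X_\reg\times Y_\reg$ is the scheme of bottlenecks. In the situation of (3)
this is all of $S_1$.

\smallskip
\emph{Step 5: simplicity for general $e$.}
Consider the pairs in $\Lambda_X\times\Lambda_Y$ with $[H]\ne[H']$, together
with a point on the line joining $[H]$ and $[H']$. They form a variety of
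dimension $2n-1$, or the empty set, which maps to $\PP(V^*)$. Let $P_e$ be the
fiber over a general $[e]$. Over $\bar X_\reg\times\bar Y_\reg$ it is smooth
of dimension $n-1$ or empty, and the rest of it has dimension at most $n-2$.
It is the scheme defined by $[qH]=[qH']$ in the open set $[H]\ne[H']$.

By (c), $S_1\subseteq P_e$. On the open part of $P_e$ where $x$ and $y$ are
finite and distinct, normalize $e(x)=e(y)=1$. There $S_1$ is the zero scheme
of $qH\in\ker e/\CC(y-x)$, which is a section of a bundle of rank $n-1$.
These sections depend linearly on $q$. They generate the bundle, because
$q\mapsto qH$ maps onto $\ker e$. By Bertini's theorem, $S_1$ is reduced and
lies over $X_\reg\times Y_\reg$ for general $q$.

\smallskip
\emph{Step 6: the count.}
In both (2) and (3), $S_1$ is the scheme of bottlenecks and lies in the
smooth locus of $\Lambda_X\times\Lambda_Y$. Intersecting with the diagonal of
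$\Phi\times\Phi$ gives, by \cite[Propositions 6.1(a) and 7.1]{F},
\[
\nu_*[\Lambda_X]\cdot\nu_*[\Lambda_Y]=\operatorname{length}(S_1)
+\int c(\nu^*T_\Phi)\cap s(D,\Lambda_X\times\Lambda_Y).
\]
Let $\zeta=c_1(\OO_\Phi(1))$ and let $\kappa$ be the hyperplane class of
$\PP(\ker e)$. Then $\nu^*\zeta=h$ and $\nu^*\kappa=k$. The Euler sequences
give
\[
c(T_\Phi)=\frac{(1+\kappa)^n(1+\zeta)^{n+1}}{1+\zeta-\kappa}.
\]
The classes $\zeta^i\kappa^{n-1-i}$, $0\le i<n$, form a basis of
$A^{n-1}(\Phi)$. The total Segre class of $V/\OO(-1)$ is $1-\kappa$. So the
intersection matrix of this basis has entries $1$ for $i+j=n-1$, $-1$ for
$i+j=n$, and $0$ otherwise. Its inverse has entries $1$ for $i+j<n$ and $0$
otherwise. Since $\nu_*[\Lambda_X]\cdot\zeta^i\kappa^{n-1-i}=\delta_i(X)$, we
get
\[
\nu_*[\Lambda_X]\cdot\nu_*[\Lambda_Y]=\sum_{i+j<n}\delta_i(X)\delta_j(Y).
\]
Hence $\operatorname{length}(S_1)=\beta(X,Y)$.
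\end{proof}

\subsection{Reformulation in terms of polar classes}
Let $\bar X$ be smooth of dimension $m$, and let $J$ be the bundle of first
order jets of $\OO_{\bar X}(1)$. It has rank $m+1$, and its Chern classes
$p_r=c_r(J)$ are the polar classes \cite[Example 14.4.15]{F}. We write $\deg
p_r=\int_{\bar X}h^{m-r}p_r$.

\begin{thm}\label{thm:closed}
If $\bar X$ is smooth, then $\beta(X,X)$ is given by \eqref{eq:closed}.
\end{thm}
\begin{proof}
We may assume that $H_\infty$ is transversal to $\bar X$. A general scalar
product on a larger space $\CC^{n'}\supseteq\CC^n$ restricts to a general one
on $\CC^n$. By Theorem~\ref{thm:pair}(3), enlarging $n$ therefore does not
change $\beta(X,X)$. So we may assume that $n\ge2m+1$.

The map $\pi:\Lambda_X\to\bar X$ is the bundle of lines in the kernel of
$V^*\otimes\OO\to J$. Hence $\pi_*k^{n-m-1+r}=p_r$ for $0\le r\le m$, and the
other powers of $k$ push forward to zero. Thus $\delta_i=\deg p_{m-i}$, and
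the first term of \eqref{eq:beta} is $(\sum_r\deg p_r)^2$.

Put $a=1+h$. We have $c(J\otimes\OO_{\PP(V^*)}(1))=(1+k)p(1+k)$. The relative
Euler sequence and the sequence $0\to\Omega_{\bar X}(1)\to J\to\OO(1)\to0$
give
\[
c(T_{\Lambda_X})=c(T_{\bar X})\frac{(1+k)^n}{p(1+k)},\qquad
c(T_{\bar X})=c(J^\vee(1))=(-1)^ma\,p(-a).
\]
The Segre class of the diagonal is $c(T_{\Lambda_X})^{-1}\cap[\Lambda_X]$. So
the integral in \eqref{eq:beta} equals
\[
(-1)^m\int_{\Lambda_X}\frac{a^n}{p(-a)}\cdot\frac{p(1+k)}{a-k}.
\]
For $0\le l\le m$ we have $l\le n-m-1$, and hence
\[
\pi_*\frac{k^l}{a-k}=\sum_{r=0}^mp_r\,a^{l-n+m-r}=a^{l-n}p(a).
\]
Since $p(1+k)$ is a polynomial of degree $m$ in $k$, it follows that
$p(1+k)/(a-k)$ pushes forward to $a^{-n}p(a)p(1+a)$. This gives
\eqref{eq:closed}.
\end{proof}

\section{The homotopy}\label{sec:homotopy}
Again let $X$ and $Y$ be arbitrary. Choose general linear coordinates,
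independently, on each of the four factors of $(\CC^{n+1}\times\CC^n)^2$:
\[
z_{1,0},\dots,z_{1,n};\qquad z_{2,0},\dots,z_{2,n-1};\qquad
z_{3,0},\dots,z_{3,n};\qquad z_{4,0},\dots,z_{4,n-1}.
\]
For $t\ne0$ let $\tau_t$ multiply $z_{r,l}$ by $t^l$. The homotopy follows
the intersection
\begin{equation}\label{eq:family}
\PP(\tau_tL)\cap\PP(M_X\times M_Y),
\end{equation}
which is the bottleneck problem at $t=1$. We extend it to $t=0$ in one chart
for each pair $(i,j)$ with $i+j<n$.

Fix such a pair and assign weights
\[
w_{1,l}=l-(n-i),\qquad w_{2,l}=l-i,\qquad w_{3,l}=l-(n-j),\qquad w_{4,l}=l-j.
\]
There are $2n$ coordinates of negative weight. They define subspaces
$L_1,\dots,L_4$ as in Lemma~\ref{lemma:linear}, so their common kernel in $L$
is spanned by a vector whose four components are non-zero. The four
coordinates of weight zero are general, so none of them vanishes on this
vector. It follows that $L\cap\{z_{1,n-i}=1\}$ is given by $2n+2$ equations
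\[
z_a=c_a+\sum_{w_b<0}c_{ab}z_b\qquad(w_a\ge0),
\]
where $c_a\ne0$ if $w_a=0$. Here $a$ and $b$ run over the double indices, and
the constants are found by linear algebra. The equations of the homotopy in
the chart $(i,j)$ are
\begin{equation}\label{eq:main}
z\in M_X\times M_Y,\qquad
z_a=t^{w_a}\Big(c_a+\sum_{w_b<0}c_{ab}\,t^{-w_b}z_b\Big)\qquad(w_a\ge0).
\end{equation}
They are polynomial in $t$, of degree less than $2n$.

\subsection{The start system}
At $t=0$ the equations \eqref{eq:main} separate into a system for $X$ and a
system for $Y$. The system on $M_X$ is
\begin{equation}\label{eq:start}
\begin{aligned}
z_{1,n-i}&=c_{1,n-i},& z_{1,l}&=0\quad(l>n-i),\\
z_{2,i}&=c_{2,i},& z_{2,l}&=0\quad(l>i).
\end{aligned}
\end{equation}
The equations on the right impose $i$ general conditions on the point and
$n-1-i$ on the normal direction. By Kleiman's theorem they cut $C_X$
transversely in $b_i(X)$ points of $C_X^\circ$, at which $z_{1,n-i}$ and
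$z_{2,i}$ are non-zero. The equations on the left fix the two scalings. So
the solution set $\Sigma_i(X)$ consists of $b_i(X)$ non-singular points. Up
to scaling it does not depend on $j$. The start points of the chart $(i,j)$
are $\Sigma_i(X)\times\Sigma_j(Y)$.

\subsection{Squaring the system}
Let $F$ consist of $\operatorname{codim}X$ general linear combinations of
generators of the ideal of $X$, with Jacobian matrix $J_F$. Define $G$
likewise for $Y$. Near a point of $X\times Y$ where both Jacobians have full
rank, $M_X\times M_Y$ is parameterized by
\[
z=\big(\alpha(1,x),\ J_F(x)^Tv,\ \alpha'(1,y),\ J_G(y)^Tv'\big),\qquad
F(x)=0,\quad G(y)=0.
\]
Substitution turns \eqref{eq:main} into a square polynomial system in
$(x,v,\alpha,y,v',\alpha')$. Since $F$ and $G$ are general, the Jacobians
have full rank at the finitely many start points and isolated bottlenecks.

\subsection{Isolated bottlenecks}
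We track from $t=0$ to $t=1$ along the arc $t=\gamma s/(1+(\gamma-1)s)$,
$0\le s\le1$, where $\gamma$ is a general point of the unit circle. The
interior of this arc avoids any prescribed finite set \cite[Lemma 7.1.3]{SW}.

\begin{thm}\label{thm:paths}
Let $X,Y\subsetneq\CC^n$ be any irreducible varieties. The homotopy
\eqref{eq:main} has $N(X,Y)$ paths starting at
$\bigsqcup_{i+j<n}\Sigma_i(X)\times\Sigma_j(Y)$, and they are non-singular
for $0\le s<1$. Every isolated bottleneck of multiplicity $\mu$ is the end
point of exactly $\mu$ paths. For the pairs in Theorem~\ref{thm:count}(2)
and~(3), the paths are in bijection with the bottlenecks.
\end{thm}
\begin{proof}
The start points are non-singular, so each extends to a non-singular solution
of its system for small $t$. For $t\ne0$ the map $z_a\mapsto t^{w_a}z_a$
differs from $\tau_t$ by a scalar on each of the four factors. Such scalars
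preserve $M_X\times M_Y$. They therefore identify the solutions of
\eqref{eq:main} with the points of \eqref{eq:family} where $z_{1,n-i}\ne0$.
This identification preserves multiplicities and images in
$(\PP^n\times\PP^{n-1})^2$.

The start points have distinct images in $(\PP^n\times\PP^{n-1})^2$. Within
one chart this holds because \eqref{eq:start} fixes the scalings. Different
charts are distinguished by the last non-zero coordinates of the second and
fourth factors, which have indices $i$ and $j$. Thus \eqref{eq:family} has
$N(X,Y)$ distinct non-singular points for small $t\ne0$. By
Lemma~\ref{lemma:bound} we may apply Lemma~\ref{lemma:cont} with $U=\CC^*$.
The paths continue as non-singular points of \eqref{eq:family} for $0<s<1$,
and exactly $\mu$ of them tend to each isolated bottleneck of multiplicity
$\mu$.

It remains to see that each path can be followed in its own chart. It lies on
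an irreducible component of the algebraic curve formed by the covering in
Lemma~\ref{lemma:cont}. The conditions that $z_{1,n-i}\ne0$ and that
$J_F,J_G$ have full rank are Zariski open, and they hold on the path near
$t=0$. So they fail at only finitely many points of that component, and the
interior of the arc avoids the corresponding values of $t$. They also hold at
the isolated bottlenecks, since the coordinates and $F,G$ are general. The
last assertion follows from Theorem~\ref{thm:count}.
\end{proof}

\subsection{A symmetric variant}
For $X=Y$, Eklund halves the number of paths by exchanging $x$ and $y$. The
homotopy \eqref{eq:main} lacks this symmetry. However, his homotopy and his
degree argument extend to all varieties once a general matrix is inserted in
the start system. Put $\sigma(X)=\sum_ib_i(X)$. Under his assumptions this is
$\epsilon(X)$, see \cite[Section 3.1]{E}.

\begin{prop}\label{prop:sym}
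Let $A$ be a general $n\times n$ matrix and $u\in\CC^n$ a general vector. The
system
\[
(1-s)(x-y)+s(Ax-u)\perp T_xX,\qquad (1-s)(y-x)+s(Ay-u)\perp T_yY
\]
on $X_\reg\times Y_\reg$ has $\sigma(X)\sigma(Y)$ non-singular solutions at
$s=1$. Along a general arc to $s=0$ they reach every isolated critical point
of the squared distance. For $X=Y$, it suffices to follow
$\binom{\sigma(X)}2$ paths to find all isolated bottlenecks up to order.
\end{prop}
\begin{proof}
Let $Z_X=\{(x,\xi):x\in X_\reg,\ \xi\perp T_xX\}\subset\CC^{2n}$. The affine
space $\xi=Ax-u$ is general, so it meets $Z_X$ transversely in $\deg Z_X$
points, all with $\xi\ne0$. These correspond to the intersection of $C_X$
with the graph of a general linear projection
$\PP^n\dashrightarrow\PP^{n-1}$. The graph meets a general
$\PP^i\times\PP^{n-1-i}$ once, so $\deg Z_X=\sigma(X)$ by Kleiman's theorem.

For each $s$ the system is a linear section of $Z_X\times Z_Y$, which has
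degree $\sigma(X)\sigma(Y)$. Thus Lemma~\ref{lemma:cont} applies. For $X=Y$,
exchanging $x$ and $y$ permutes the paths, and those that start on the
diagonal stay on it.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{ex}
A general surface of degree $d$ in $\CC^3$ has $b_i=d(d-1)^{2-i}$. Take a
second general surface, of degree $d'$ and with bidegrees $b_i'$. By
Theorem~\ref{thm:count}, the number of bottlenecks falls short of
$\epsilon(X)\epsilon(Y)$ by
\[
b_2b_2'+b_2b_1'+b_1b_2'=dd'(d+d'-1).
\]
This proves the formula suggested by experiments in \cite[Example 3.8]{E}.
\end{ex}

\begin{ex}\label{ex:circles}
Let $0<c<1$ and consider the circles in $\RR^3$ parameterized by
\[
(\cos\theta,\sin\theta,0),\qquad
2(\cos\phi,\,c\sin\phi,\,\sqrt{1-c^2}\sin\phi).
\]
The squared distance is $5-2(1+c)\cos(\theta-\phi)-2(1-c)\cos(\theta+\phi)$.
It has eight critical points, all real and simple. A circle has $\epsilon=2$,
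so a homotopy with $\epsilon(X)\epsilon(Y)$ paths misses at least four real
bottlenecks. Here $b_0=b_1=2$, and \eqref{eq:main} finds all eight using $16$
paths.
\end{ex}

\begin{ex}
Without \eqref{eq:star}, no expression $\sum_{l=1}^rf_l(X)\tilde f_l(Y)$ with
$r$ fixed can count the bottlenecks of $(X,gY)$ for a general rigid motion
$g$. This already fails in the plane.

Put $u(\theta)=(\cos\theta,\sin\theta)$. For odd $a\ge3$, let $X_a$ be the
hypocycloid parameterized by $\psi u+\psi'u'$, where $\psi=\cos a\theta$ and
$\theta\in\CC/\pi\ZZ$. Its normal line at $\theta$ is $x\cdot
u'(\theta)=\psi'(\theta)$. If $g$ rotates by $\phi$ and translates by $c$,
the common normals of $X_a$ and $gX_b$ are given by
\[
\frac{d}{d\theta}\big(\cos a\theta-\cos b(\theta-\phi)\big)=c\cdot u'(\theta).
\]
For general $\phi$ this is an equation of degree $\max(a,b)$ in
$e^{2i\theta}$, with non-zero constant term. For general $c$ its roots are
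simple and give distinct smooth points of the two curves. So
$B(X_a,gX_b)=\max(a,b)$. For $a_1<\dots<a_l$ the matrix $(\max(a_i,a_j))$ has
determinant $a_l\prod_{i<l}(a_i-a_{i+1})\ne0$. An expression as above would
bound its rank by $r$.
\end{ex}

\begin{ex}
Let $\bar X$ be smooth and put $\delta=\sum_r\deg p_r$. Expanding
\eqref{eq:closed} gives $\beta(X,X)=\delta(\delta-1)-\int_{\bar X}\Theta_m$,
where
\begin{align*}
\Theta_1&=4p_1,\qquad \Theta_2=12p_1^2,\\
\Theta_3&=4h^2p_1-8hp_1^2+24p_1^3-12p_1p_2+16p_3,\\
\Theta_4&=20h^2p_1^2-40hp_1^3+32hp_1p_2-32hp_3+48p_1^4-72p_1^2p_2+84p_1p_3.
\end{align*}
The first three agree with the affine counts obtained from \cite{DEW}. For a
smooth hypersurface of degree $d\ge2$ we have $k=(d-1)h$, and
\eqref{eq:beta} becomes
\[
\beta(X,X)=d^2\sum_{l=0}^{n-1}(l+1)(d-1)^{2n-2-l}
-d\,[h^{n-1}]\frac{(1+dh)(1+(d-1)h)^n}{1-(d-2)h},
\]
where $[h^{n-1}]$ extracts a coefficient. For a quadric this is $2n$, which
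corresponds to the $n$ principal axes. For a cubic surface it is $2\cdot138$,
in agreement with the computation in \cite{E}.
\end{ex}

\begin{ex}\label{ex:quartics}
Let $\bar X$ be a plane curve of degree $d$, class $d^*$ and geometric genus
$g$, with only nodes and ordinary cusps. Then $\Lambda_X$ is smooth, and
\eqref{eq:beta} gives
\[
\beta(X,X)=(d^*)^2+2dd^*-(2d+3d^*+2g-2).
\]
In general position, a quartic with three nodes and a quartic with two cusps
both have $(b_0,b_1)=(6,4)$. They have $60$ and $58$ bottlenecks
respectively. So for $X=Y$ the size of an optimal start set is not determined
by the sizes of the sets $\Sigma_i(X)$.
\end{ex}

\section{Efficiency}\label{sec:efficiency}
The start data for \eqref{eq:main} consist of $\sigma(X)+\sigma(Y)$ points,
the same number as in \cite{E} when that method applies. The table compares
the numbers of paths in the main homotopy. The hypersurfaces are general.

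\begin{center}
\begin{tabular}{llll}
\hline
Example & \cite{E} & Theorem~\ref{thm:paths} & \#bottlenecks\\
\hline
Two quadric surfaces in $\CC^3$ & 36 & 24 & 24\\
Two cubic surfaces in $\CC^3$ & 441 & 396 & 396\\
Two quartic surfaces in $\CC^3$ & 2704 & 2592 & 2592\\
Two quadrics in $\CC^n$ & $4n^2$ & $2n(n+1)$ & $2n(n+1)$\\
Circles of Example~\ref{ex:circles} & 4 (incomplete) & 16 & 8\\
\hline
\end{tabular}
\end{center}

These are path counts only. We have not implemented the homotopy, and its
higher degree in $t$ may affect running times.

For $X=Y$ one can use Proposition~\ref{prop:sym}, and Theorem~\ref{thm:pair}
supplies a stopping test: a list of $\beta(X,X)/2$ distinct unordered
isolated bottlenecks is complete. Once one general projective image of $X$
has been solved, Lemma~\ref{lemma:cont} applied to a line of matrices $g$
finds the isolated bottlenecks of any other image. This includes $X$ itself
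with any scalar product, and it uses the optimal number $\beta(X,X)/2$ of
paths.

\end{document}
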